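\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dev}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mlambda}{\boldsymbol{\lambda}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{deff}{Definition}

\title{On the triviality of first order deformations of two-dimensional Poisson brackets of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casati \cite{C15} proved that the three normal forms of Poisson brackets of hydrodynamic type with two components and two independent variables admit no nontrivial first order deformations. His proof reduces large overdetermined systems of PDEs, partly by computer algebra. We give a short proof that can be checked by hand. A homotopy formula reduces the problem to a constant map, where it becomes a computation with a few monomials in an exterior algebra. The proof works with smooth coefficients on any convex domain, which may contain the point where both metrics of the Lie--Poisson bracket vanish.
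\end{abstract}

\section{Introduction}\label{sec:intro}
The purpose of this paper is to give a short proof of the main theorem of \cite{C15}, which says that the second Poisson cohomology of the two-dimensional, two-component brackets of hydrodynamic type vanishes at the first order. We begin by recalling the problem and what is known about it.

\subsection{Poisson brackets of hydrodynamic type and their deformations}
Dubrovin and Novikov \cite{DN83,DN84} introduced Poisson brackets of hydrodynamic type as the local brackets, for $n$ fields depending on $d$ variables, that are homogeneous of degree one in the derivatives. For $d=1$ a nondegenerate bracket of this kind is constant in suitable coordinates, and all its dispersive deformations can be removed by Miura transformations \cite{G02,dGMS05,DZ}.

For $d=n=2$ the classification of Mokhov \cite{M08} and of Ferapontov, Odesskii and Stoilov \cite{FOS11} leads to three normal forms. As $\lambda$-brackets of Poisson Vertex Algebras \cite{BdSK09,C15} they read
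\begin{align}
\{{p_i}_{\mlambda}p_j\}_1&=\delta_{ij}\lambda_i,\label{eq:P1}\\
\{{p_i}_{\mlambda}p_j\}_2&=\delta_{i+j,3}\lambda_1+\delta_{ij}\delta_{j2}\lambda_2,\label{eq:P2}\\
\{{p_i}_{\mlambda}p_j\}_{LP}&=-(p_i\lambda_j+p_j\lambda_i+\dev_ip_j).\label{eq:LP}
\end{align}
The last one is the Lie--Poisson bracket of the algebra of vector fields.

Casati \cite{C15} showed that every first order deformation of these brackets is trivial. A general candidate has 108 coefficient functions, of which 43 survive skewsymmetry. For each bracket he reduces the Jacobi identity to two PDEs for nine functions, and compares them with the compatibility conditions of the equations for a Miura transformation. For \eqref{eq:LP} both steps are done by computer algebra, and the resulting formulas have $p_1$ and $p_2$ in their denominators. The same method later showed that nontrivial deformations appear at the second order \cite{C18}.

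\subsection{Reduction to a constant map}
We prove Casati's result, stated below as Theorem \ref{thm:main}, without writing down the equations for a general deformation. We restrict the Poisson complex to a constant map. A homotopy formula shows that nothing is lost in doing so (Lemma \ref{lem:homotopy}), and the restricted problem is solved by inspection (Lemma \ref{lem:point}).

The closest earlier work is that of Carlet, Casati and Shadrin \cite{CCS}, recently continued in \cite{C26}, on the cohomology of \emph{scalar} multidimensional brackets, which can be taken constant. From \cite{CCS} we take the plan of contracting the complex of densities onto an exterior algebra and then dealing with the total derivatives one at a time. The descent argument that ends our proof is standard in local BRST cohomology \cite{BBH}. The homotopy we use at the singular point of \eqref{eq:LP} is the dilation homotopy of Gelfand--Fuks cohomology \cite{F86}, applied to conformal algebras and Poisson Vertex Algebras in \cite{BKV,BDSK}. What we add is a form of the reduction that covers two components and the nonconstant bracket \eqref{eq:LP}, together with the computation in Lemma \ref{lem:point}. Apart from the standard description of the Poisson complex in Section \ref{ssec:poisson}, the proof uses no result from these papers or from \cite{C15}.

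\section{The Poisson complex}
\subsection{Formal map space and odd variables}
Let $U\subset\R^2$ be an open set with coordinates $(p_1,p_2)=(p,q)$. Let $\A$ be the algebra of polynomials in the derivatives $\dev^Ip_i$, where $I\neq0$ is a multi-index, with coefficients in $C^\infty(U)$. Let $\hA$ be the exterior algebra over $\A$ on the odd variables $\dev^I\theta^i$, for $i=1,2$ and all $I$. We denote by $\hA^k_m$ the part of degree $k$ in the odd variables that contains $m$ derivatives in all, and we use the same indices for subspaces and quotients. Derivations act on the smooth coefficients by the chain rule, and derivatives with respect to odd variables act from the left.

We work with a basis $\dev_x,\dev_y$ of the span of the total derivatives $\dev_1,\dev_2$. It is $(\dev_1,\dev_2)$, except for the bracket \eqref{eq:P1}, where we take $(\dev_1,\dev_2-\dev_1)$. Subscripts $x,y$ denote derivatives, and $\theta^i_{\sigma,\tau}=\dev_x^\sigma\dev_y^\tau\theta^i$. We abbreviate $\dev_xV+\dev_yV$ to $\dev V$. The space of local multivectors is $\hF=\hA/\dev\hA$, and $\int$ is the projection onto it. Neither the gradings nor $\hF$ depend on the chosen basis.

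We need the following case of the algebraic Poincar\'e lemma.
\begin{lemma}\label{lem:total}
Let $g\in\hA^k$ with $k\geq1$.
\begin{enumerate}[(a)]
\item If $\dev_yg=0$, then $g=0$.
\item If $\dev_xg\in\dev_y\hA$, then $g\in\dev_y\hA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a). If $g\neq0$, choose a variable $\theta^i_{\sigma,\tau}$ that occurs in $g$ with $\tau$ maximal. Then $\dev(\dev_yg)/\dev\theta^i_{\sigma,\tau+1}=\dev g/\dev\theta^i_{\sigma,\tau}\neq0$.

Part (b). The variational derivatives in the direction $y$, namely $\delta_{i,\sigma}=\sum_\tau(-\dev_y)^\tau\,\dev/\dev\theta^i_{\sigma,\tau}$, satisfy
\[
\delta_{i,\sigma}\dev_y=0,\qquad\delta_{i,\sigma+1}\dev_x=\dev_x\delta_{i,\sigma+1}+\delta_{i,\sigma}.
\]
The hypothesis therefore gives $\delta_{i,\sigma}g=-\dev_x\delta_{i,\sigma+1}g$. Since $\delta_{i,\sigma}g$ vanishes for large $\sigma$, it vanishes for all $\sigma$. By Euler's formula and integration by parts,
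\[
kg=\sum_{i,\sigma,\tau}\theta^i_{\sigma,\tau}\frac{\dev g}{\dev\theta^i_{\sigma,\tau}}\equiv\sum_{i,\sigma}\theta^i_{\sigma,0}\,\delta_{i,\sigma}g=0\pmod{\dev_y\hA}.\qedhere
\]
\end{proof}

\subsection{Poisson bivectors and their cohomology}\label{ssec:poisson}
We recall the usual description of the Poisson--Lichnerowicz complex by odd variables; see \cite[Section 2]{CCS}, and also \cite{G02} and \cite[Section 7.1]{O93}. Repeated indices are summed. Evolutionary vector fields with components $X_i$ correspond bijectively to the elements $\int X_i\theta^i$ of $\hF^1$. Skewsymmetric $\lambda$-brackets $\{{p_i}_{\mlambda}p_j\}=P_{ji}(\mlambda)$ correspond bijectively to the elements $P=\frac12\int\theta^iP_{ij}(\dev)\theta^j$ of $\hF^2$. The Schouten bracket with $P$ is
\[
\ud_PQ=[P,Q]=\int\left(\frac{\delta P}{\delta\theta^i}\frac{\delta Q}{\delta p_i}+\frac{\delta P}{\delta p_i}\frac{\delta Q}{\delta\theta^i}\right),
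\]
and the Jacobi identity is $[P,P]=0$. Integration by parts gives
\begin{equation}\label{eq:dP}
\ud_P\int f=\int Df,
\end{equation}
where $D$ is the odd derivation of $\hA$ that commutes with the total derivatives and satisfies $Dp_i=\delta P/\delta\theta^i=P_{ij}(\dev)\theta^j$ and $D\theta^i=\delta P/\delta p_i$.

Let $P_1$, $P_2$ be the bivectors of \eqref{eq:P1}, \eqref{eq:P2}. Let $P_{LP}=\int p_i\theta^a\dev_a\theta^i$ be that of \eqref{eq:LP} with the overall sign reversed, which does not affect the cohomology. We have
\begin{align}
P_1:&\quad Dp=\theta^1_x,\quad Dq=\theta^2_x+\theta^2_y,\quad D\theta^i=0;\label{eq:D1}\\
P_2:&\quad Dp=\theta^2_x,\quad Dq=\theta^1_x+\theta^2_y,\quad D\theta^i=0;\label{eq:D2}\\
P_{LP}:&\quad Dp_i=\theta^a\dev_ap_i+p_a\dev_i\theta^a+p_i\dev_a\theta^a,\quad D\theta^i=\theta^a\dev_a\theta^i.\label{eq:DLP}
\end{align}
In each case $D$ maps $\hA^k_m$ to $\hA^{k+1}_{m+1}$, and $D^2=0$. The latter is clear for $P_1$ and $P_2$. For $P_{LP}$, it holds because $D$ is the Chevalley--Eilenberg differential for the action of vector fields on 1-form densities by the Lie derivative. We write $H^k_m(P)$ for the cohomology of $\ud_P$ at $\hF^k_m$.

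\section{Two-dimensional Poisson brackets of hydrodynamic type}
\subsection{First order deformations}
\begin{deff}
A \emph{first order deformation} of $P$ is a bivector $P+\epsilon Q$, with $Q\in\hF^2_2$, that satisfies the Jacobi identity modulo $\epsilon^2$; this means $\ud_PQ=0$. It is \emph{trivial} if, modulo $\epsilon^2$, it is obtained from $P$ by a Miura transformation $p_i\mapsto p_i+\epsilon F_i^{ab}(p,q)\dev_ap_b$; this means $Q\in\ud_P\hF^1_1$.
\end{deff}

\begin{thm}[Casati \cite{C15}]\label{thm:main}
Let $U\subset\R^2$ be a convex open set, and let $P$ be one of $P_1$, $P_2$, $P_{LP}$. Then $H^2_2(P)=0$, that is, every first order deformation of $P$ is trivial.
\end{thm}

The group $H^2_2$ is denoted by $H^2_{[1]}$ in \cite{C15}, where the statement is made in a coordinate chart. Convexity makes this local setting precise: $U$ may be any disc, or the whole plane. Some condition on $U$ is necessary, as we show in Section \ref{sec:remarks}.

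\subsection{Restriction to a constant map}\label{ssec:restriction}
We call the case $P=P_{LP}$, $0\in U$ \emph{singular}, and all the other cases \emph{regular}. Choose a point $o\in U$, taking $o=0$ in the singular case, and put
\[
u_{i,I}=\dev^I(p_i-o_i),\qquad\xi_{i,I}=Du_{i,I}.
\]
Let $\J\subset\hA$ be the ideal generated by all the $u_{i,I}$ and $\xi_{i,I}$, including those with $I=0$. It is bigraded and stable under $D$, $\dev_x$, $\dev_y$. Hence these operators act on
\[
\Theta=\hA/\J
\]
and commute with the projection $\pi\colon\hA\to\Theta$. By Hadamard's lemma, the functions $u_{i,0}$ generate the ideal of smooth functions vanishing at $o$, so $\pi$ evaluates the coefficients at $o$. We now describe $\Theta$.

\paragraph{The singular case}
By \eqref{eq:DLP} the $u_{i,I}$ alone generate $\J$. Thus $\Theta$ is the exterior algebra over $\R$ on all the $\theta^i_{\sigma,\tau}$.

\paragraph{The regular case}
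If $P=P_{LP}$, the convex set $U$ misses the origin, so some linear function is positive on it. The formulas \eqref{eq:DLP} are invariant under a simultaneous rotation of $(x,y)$, $(p,q)$ and $(\theta^1,\theta^2)$, so we may assume that $q>0$ on $U$.

Let $G$ and $\tilde G$ be the matrices of the coefficients of $\theta^j_x$ and $\theta^j_y$ in $Dp_i$. For $P_1$, $P_2$, $P_{LP}$ the pair $G,\tilde G$ is, respectively,
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\begin{pmatrix}0&0\\0&1\end{pmatrix};\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\begin{pmatrix}0&0\\0&1\end{pmatrix};\qquad
\begin{pmatrix}2p&q\\q&0\end{pmatrix},\begin{pmatrix}0&p\\p&2q\end{pmatrix}.
\]
Let $\B\subset\hA$ be the subalgebra generated by $\A$ and the $\dev_y^\tau\theta^i$. We shall use only two properties of the brackets.
\begin{itemize}
\item[(R1)] $G$ is invertible on $U$, and $\tilde G(o)$ is not a multiple of $G(o)$.
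\item[(R2)] There is an invertible matrix $T(p,q)$ such that $\vartheta=T\theta$ satisfies $D\vartheta^i\in\B$.
\end{itemize}
The first is visible. For the second, take $\vartheta=\theta$ for $P_1$ and $P_2$. For $P_{LP}$ put $v=p/q$ and
\[
\vartheta^1=q\theta^1,\qquad\vartheta^2=\theta^2+v\theta^1;
\]
these are the odd variables conjugate to the flat coordinates $(v,q)$ of $G$. Dropping terms in $\B$, we have $Dq\equiv q\theta^1_x$, $Dv\equiv v\theta^1_x+\theta^2_x$ and $D\theta^i\equiv\theta^1\theta^i_x$. Therefore
\[
D\vartheta^1\equiv q\theta^1_x\theta^1+q\theta^1\theta^1_x=0,\qquad
D\vartheta^2\equiv\theta^1\theta^2_x+(v\theta^1_x+\theta^2_x)\theta^1+v\theta^1\theta^1_x=0.
\]

Order the $\theta_{\sigma,\tau}$ first by $\sigma+\tau$ and then by $\sigma$. Up to $\A$-linear combinations of earlier variables, $\xi_{(\sigma,\tau)}$ equals $G\theta_{\sigma+1,\tau}$ and $\dev_y^\tau\vartheta$ equals $T\theta_{0,\tau}$. This substitution is triangular and invertible, so
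\begin{equation}\label{eq:generators}
\hA\text{ is the exterior algebra over $\A$ on the }\xi_{i,I}\text{ and the }\dev_y^\tau\vartheta^i.
\end{equation}
Consequently $\Theta$ is the exterior algebra over $\R$ on the $\dev_y^\tau\theta^i$. The relations $\pi(\xi_{i,0})=0$ determine the action of $\dev_x$ on it:
\begin{equation}\label{eq:L}
\theta_x=L\theta_y,\qquad L=-G(o)^{-1}\tilde G(o).
\end{equation}
By (R1), the matrix $L$ is not scalar.

\medskip
In both cases $\Theta$, with its derivation $\dev_y$, is isomorphic to a subalgebra of $\hA$. Lemma \ref{lem:total}(a) gives
\begin{equation}\label{eq:inj}
\dev_y\text{ is injective on }\Theta^k\text{ for }k\geq1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
The first of the following two lemmas disposes of $\J$, and the second of $\Theta$.

\begin{lemma}\label{lem:homotopy}
Let $k\leq m+2$. If $f\in\J^k_m$ and $Df=0$, then $f\in D\J^{k-1}_{m-1}$.
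\end{lemma}
\begin{proof}
We construct an odd derivation $K$ that preserves $\J$ and lowers both degrees by one, and such that $E=DK+KD$ is bijective on $\J^k_m$ whenever $k\leq m+2$. This is enough. Indeed, write $f=Ef_1$ with $f_1\in\J^k_m$. Since $E$ commutes with $D$ and is injective on $\J^{k+1}_{m+1}$, we get $Df_1=0$, and so $f=DKf_1$.

In the regular case we use the generators \eqref{eq:generators} and set $K=\sum u_{i,I}\,\dev/\dev\xi_{i,I}$. This derivation vanishes on $\B$, which by (R2) contains $D\dev_y^\tau\vartheta^i$. Hence
\[
Eu_{i,I}=u_{i,I},\qquad E\xi_{i,I}=\xi_{i,I},\qquad E\dev_y^\tau\vartheta^i=0.
\]

In the singular case set $K=\frac13(\dev/\dev\theta^1_x+\dev/\dev\theta^2_y)$. From \eqref{eq:DLP} we read off $Ep_i=p_i$ and $E\theta^i=-\frac13\theta^i$. The derivation $\iota_a=\dev/\dev\theta^a$ commutes with the total derivatives and satisfies $D\iota_a+\iota_aD=\dev_a$, as one checks on $p_i$ and $\theta^i$. Since $K\dev_a-\dev_aK=\frac13\iota_a$, it follows that $E\dev_a-\dev_aE=\frac13\dev_a$. Hence
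\[
Eu_{i,I}=\Big(1+\frac{|I|}3\Big)u_{i,I},\qquad E\dev^I\theta^i=\frac{|I|-1}3\,\dev^I\theta^i.
\]

In either case, $\hA^k_m$ has a basis over $C^\infty(U)$ consisting of monomials $\mu$ in the $u_{i,I}$ with $I\neq0$ and the odd generators just used. Let $r$ be the number of factors of $\mu$ that lie in $\J$, and write $u=(u_{1,0},u_{2,0})$. For $\varphi\in C^\infty(U)$ we have
\[
E(\varphi\mu)=(u\cdot\nabla\varphi+s\varphi)\,\mu,\qquad
s=\begin{cases}r&\text{in the regular case,}\\ r+\frac{m-k}3&\text{in the singular case.}\end{cases}
\]
The space $\J^k_m$ is defined by the conditions $\varphi(o)=0$ on the coefficients of the monomials with $r=0$. Moreover $s\geq r-\frac23$. So it suffices to know that $u\cdot\nabla+s$ is bijective on $C^\infty(U)$ for $s>0$, and on the functions vanishing at $o$ for $s>-1$. The equation $u\cdot\nabla\psi+s\psi=\varphi$ says that $\frac{\ud}{\ud t}\big(t^s\psi(o+tu)\big)=t^{s-1}\varphi(o+tu)$. In both classes of functions its unique solution is
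\[
\psi(o+u)=\int_0^1t^{s-1}\varphi(o+tu)\,\ud t,
\]
where the integral converges together with all its derivatives in $u$.
\end{proof}

\begin{lemma}\label{lem:point}
The following statements hold in $\Theta$.
\begin{enumerate}[(a)]
\item If $f\in\Theta^2_2$ and $Df\in\dev\Theta$, then $f\in\dev\Theta$.
\item If $g\in\Theta^3_2$ and $\dev_xg\in\dev_y\Theta$, then $g\in\dev_y\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The regular case.} Write a prime for $\dev_y$, and $\equiv$ for equality modulo $\dev_y\Theta$. The nonscalar matrix in \eqref{eq:L} has a cyclic vector, so the span of $\theta^1,\theta^2$ has a basis $\alpha,\beta$ with
\[
\dev_x\alpha=\beta',\qquad\dev_x\beta=\kappa_1\alpha'+\kappa_2\beta',\qquad\kappa_1,\kappa_2\in\R.
\]

Part (a). Integrating by parts, we see that $f$ is congruent to a multiple of $\alpha'\beta'$. This monomial lies in $\dev\Theta$, because $\dev_x(\alpha\alpha')=\beta'\alpha'+\alpha\beta''\equiv-2\alpha'\beta'$.

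Part (b). In the same way, $g\equiv(c_1\alpha+c_2\beta)\alpha'\beta'$ with constant $c_1,c_2$. A product of three first derivatives vanishes, so
\[
0\equiv\dev_xg\equiv(c_1\alpha+c_2\beta)(\beta''\beta'+\kappa_1\alpha'\alpha''+\kappa_2\alpha'\beta'').
\]
Since $\dev_y$ preserves the degree in $\beta$, the part of each degree is a total $y$-derivative. The cubic part is $c_2\beta\beta''\beta'$. But $\Theta^3_2$ contains no nonzero monomial in $\beta$ and its derivatives alone, so $c_2=0$. The quadratic part is then $c_1\alpha\beta''\beta'$. Its variational derivative with respect to $\alpha$ must vanish, so $c_1=0$.

\emph{The singular case.} Regard $\Theta$ as the subalgebra of elements of $\hA$ with constant coefficients. Part (b) then follows from Lemma \ref{lem:total}(b) by applying $\pi$.

For part (a), put $\alpha=\theta^1$, $\beta=\theta^2$, and let $\equiv$ now denote equality modulo $\dev\Theta$. Integration by parts gives $\alpha\alpha_{ab}\equiv\alpha_{ab}\alpha=-\alpha\alpha_{ab}$, so these terms drop out, and likewise for $\beta$. Hence $f\equiv\alpha\,C\beta$ for an operator $C=c^{ab}\dev_a\dev_b$ with constant symmetric coefficients. We have $Df\equiv(D\alpha)C\beta-(C\alpha)D\beta$, where $D\alpha=\alpha\alpha_x+\beta\alpha_y$ and $D\beta=\alpha\beta_x+\beta\beta_y$. The part linear in $\beta$ is
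\begin{align*}
\alpha\alpha_x\,C\beta-(C\alpha)\alpha\beta_x&\equiv\big[C(\alpha\alpha_x)+\dev_x\big((C\alpha)\alpha\big)\big]\beta\\
&=2\big[c^{12}(\alpha_{xy}\alpha_x+\alpha_y\alpha_{xx})+c^{22}(\alpha_{yy}\alpha_x+\alpha_y\alpha_{xy})\big]\beta.
\end{align*}
Its variational derivative with respect to $\beta$ must vanish, so $c^{12}=c^{22}=0$. The symmetry $x\leftrightarrow y$, $\alpha\leftrightarrow\beta$ gives $c^{11}=0$.
\end{proof}

We can now prove the theorem. Let $Q=\int f$, with $f\in\hA^2_2$, be a cocycle. By \eqref{eq:dP},
\begin{equation}\label{eq:cocycle}
Df=\dev_xg_1+\dev_yg_2,\qquad g_1,g_2\in\hA^3_2.
\end{equation}
We are free to add total derivatives to $f$. For a fixed $f$ we may also make the substitution
\begin{equation}\label{eq:freedom}
(g_1,g_2)\mapsto(g_1-\dev_yw,\ g_2+\dev_xw),\qquad w\in\hA^3_1.
\end{equation}

First we move everything into $\J$. Lemma \ref{lem:point}(a) gives $\pi f\in\dev\Theta$, so we can choose the density $f$ in $\J$. Then $\dev_x\pi g_1+\dev_y\pi g_2=0$. By Lemma \ref{lem:point}(b), a substitution \eqref{eq:freedom} makes $\pi g_1=0$, and then $\pi g_2=0$ by \eqref{eq:inj}. Thus $f,g_1,g_2\in\J$.

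Next, applying $D$ to \eqref{eq:cocycle} gives $\dev_xDg_1+\dev_yDg_2=0$. By Lemma \ref{lem:total} there is $h\in\hA^4_2$ such that
\[
Dg_1=\dev_yh,\qquad Dg_2=-\dev_xh.
\]
The first equation implies $\dev_yDh=0$ and $\dev_y\pi h=0$. Hence $Dh=0$ by Lemma \ref{lem:total}(a), and $h\in\J$ by \eqref{eq:inj}.

Finally we apply Lemma \ref{lem:homotopy} three times. It gives $h=Dw$ with $w\in\J^3_1$. After the substitution \eqref{eq:freedom} with this $w$, both $g_j$ are closed, so $g_j=Dz_j$ with $z_j\in\J^2_1$. Now $f-\dev_xz_1-\dev_yz_2\in\J^2_2$ is closed, so it equals $DX$ for some $X\in\J^1_1$. Therefore
\[
Q=\int DX=\ud_P\int X,
\]
and Theorem \ref{thm:main} is proved.\qed

\section{Concluding remarks}\label{sec:remarks}
The proof shows why the three brackets behave alike: at a regular point, all that matters for $H^2_2$ is that the matrix $L$ is not scalar. This condition cannot be dropped. For the bracket $\delta_{ij}\lambda_1$, which has proportional metrics and is not among the normal forms, $\int\theta^1_y\theta^2_y$ is a nonzero cocycle. It is not a coboundary, since $\hF$ is graded by the number of $x$-derivatives and $\ud_P$ raises this number by one.

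Nor can the hypothesis on $U$ simply be omitted. Take $P=P_1$ on an annulus $U$ with polar angle $\phi$. Since $\int\theta^1\dev_2p$ is a cocycle, $Q=\ud_P\int\phi\,\theta^1\dev_2p$ does not depend on the branch of $\phi$, and so it is a cocycle on $U$. If $Q=\ud_PY$ on $U$, then $Y-\int\phi\,\theta^1\dev_2p$ is locally a first order symmetry of $P_1$. The coefficient of $\theta^1\dev_2p$ in such a symmetry is constant \cite[Section 3.1]{C15}. Hence $\ud\phi$ would be exact on $U$, which it is not.

In the regular case the proof of Lemma \ref{lem:homotopy} does not use the bound $k\leq m+2$. This suggests that the higher order groups found by computer in \cite{C18} can also be computed by hand inside $\Theta$; we have not pursued this.

\end{document}
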